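\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\om}{\omega}

\begin{document}

\title[Genus-$4$ curves over small fields]
{The maximum number of points on genus-$4$ curves over fields with fewer than $100$ elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine $N_q(4)$, the largest number of rational points on a genus-$4$ curve over $\FF_q$, for $q=19$, $29$, $32$, $61$, and $89$. These were the last prime powers below $100$ for which the value was unknown.
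\end{abstract}

\maketitle

\section{Introduction}

Let $N_q(g)$ be the largest number of rational points on a smooth, projective, geometrically connected curve of genus $g$ over $\FF_q$. Serre's form of the Weil bound says that
\[N_q(g)\le q+1+g\lfloor 2\sqrt q\rfloor .\]
The amount by which a curve misses this bound is called its \emph{defect}. There are formulas for $N_q(1)$ and $N_q(2)$; see \cite{Serre}.

Howe \cite{Howe12} determined $N_q(4)$ for all but six prime powers $q<100$. Kudo and Harashita \cite{KH} later showed that $N_{49}(4)=102$. We settle the other five cases.

\begin{theorem}\label{T:main}
The values of $N_q(4)$ for $q=19,29,32,61,89$ are as in the last row of Table~\ref{T:results}. Thus $N_q(4)$ is known for every prime power $q<100$.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|c|}\hline
$q$&19&29&32&61&89\\\hline
old&48--50&67--68&71--72&118--119&160--162\\
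new&48&67&71&118&160\\\hline
\end{tabular}
\medskip
\caption{The ranges for $N_q(4)$ from \cite{Howe12}, and the exact values.}\label{T:results}
\end{table}

The lower bounds are in \cite{Howe12}, so we must show that certain curves do not exist. As in that paper, we describe their possible Jacobians by Hermitian lattices. Howe finds an involution of each lattice and then searches through double covers. Several of the varieties that we meet have no automorphisms except $\pm1$, so we use instead the equations satisfied by theta constants of Jacobians. Kirschmer, Narbonne, Ritzenthaler, and Robert \cite{KNRR} have already applied the Schottky form in this way, algorithmically, to powers of elliptic curves. We place each variety in a small family on which the Schottky condition can be written down.

Section~\ref{S:restrict} lists the isogeny classes to be eliminated, and Section~\ref{S:theta} recalls the theta relations. Sections~\ref{S:quartic} and~\ref{S:nonmax} treat $q=19$ and $29$. Sections~\ref{S:89}, \ref{S:61}, and~\ref{S:32} treat $q=89$, $61$, and $32$. Most of the arguments end with a short exact calculation, whose input and output we record.

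\section{Restrictions on curves with many points}\label{S:restrict}

From now on $C$ is a genus-$4$ curve over $\FF_q$ with $N$ points, $J$ is its polarized Jacobian, $\pi$ is Frobenius, and $m=\lfloor2\sqrt q\rfloor$. We write $\om$ for a primitive cube root of unity and $\varphi=(1+\sqrt5)/2$. The \emph{type} of $C$ is the list $[x_1,\dots,x_4]$ of eigenvalues of $-(\pi+\bar\pi)$, so that $N=q+1+\sum x_i$.

Suppose that $C$ contradicts Theorem~\ref{T:main}. Defect $1$ is impossible \cite{Serre}, so for $q=89$ the defect is $0$. For $q=19,29,61$ the numbers $m+1-x_i$ are totally positive algebraic integers, larger than $0.229$, whose sum is $4$ plus the defect, and so at most $7$. By Smyth's list \cite{Smyth}, their minimal polynomials are among
\begin{gather*}
y-c\ (1\le c\le4),\quad y^2-3y+1,\quad y^2-4y+c\ (c=1,2),\\
y^2-5y+c\ (c=2,3,5),\quad y^3-6y^2+5y-1,\\
y^3-6y^2+8y-2,\quad y^3-6y^2+9y-3 .
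\end{gather*}
The real Weil polynomial of a curve is not a product of two nonconstant factors with resultant $\pm1$ \cite{Serre}. This and the bound $x_i\le2\sqrt q$ leave the types in Table~\ref{T:types}. The line for $q=32$ is due to Howe and Lauter \cite{HL}.

\begin{table}[ht]
\begin{tabular}{|l|l|c|}\hline
$(q,N)$&Type&Section\\\hline
$(29,68)$&$[m,m,m-1\pm\sqrt3]$&\ref{S:restrict}\\
$(19,49),(61,119)$&$[m,m,m-(3\pm\sqrt{17})/2]$&\ref{S:restrict}\\
$(19,50),(29,68)$&$[m-\varphi,m-\varphi,m+\varphi^{-1},m+\varphi^{-1}]$&\ref{S:quartic}\\
$(19,50),(29,68)$&$[m,m,m,m-2]$&\ref{S:nonmax}\\
$(19,49)$&$[8,8,8,5]$&\ref{S:nonmax}\\
$(89,162)$&$[18,18,18,18]$&\ref{S:89}\\
$(61,119)$&$[15,15,15,12]$&\ref{S:61}\\
$(32,72)$&$[11,11,(17\pm\sqrt5)/2]$&\ref{S:32}\\\hline
\end{tabular}
\medskip
\caption{The isogeny classes to be eliminated. All are ordinary.}\label{T:types}
\end{table}

For an abelian subvariety $B\subset J$, let $B^\perp$ be its complement. The kernel of the polarization induced on $B$ is $K(B)=B\cap B^\perp$. It is nonzero when $0\ne B\ne J$, because $J$ is indecomposable. An elliptic curve $E\subset J$ has \emph{degree} $d$ if $K(E)=E[d]$. A \emph{root} is an elliptic curve of degree $2$ defined over $\FF_q$.

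\begin{lemma}\label{L:inv}
Suppose that the characteristic is greater than $3$.
\begin{enumerate}
\item If $B\subset J$ is a surface and $2K(B)=0$, then $K(B)=B[2]$, and $C$ is a double cover of a genus-$2$ curve with Jacobian $B$ or $B^\perp$.
\item If $3\nmid N$, any two distinct roots are orthogonal.
\item Orthogonal roots $E_1,E_2$ meet only in $0$. They are the curves $y^2=(x-a)f_1$ and $y^2=(x-a)f_2$ for cubics $f_1,f_2$ over $\FF_q$, and the complement of $E_1+E_2$ is the Jacobian of $y^2=f_1f_2$.
\item There are no three mutually orthogonal roots.
\end{enumerate}
\end{lemma}

\begin{proof}
If $2K(B)=0$, the map that is $1$ on $B$ and $-1$ on $B^\perp$ is an automorphism of $J$. By Torelli's theorem it comes, up to sign, from an involution of $C$. A genus-$4$ double cover of a genus-$2$ curve is ramified, which gives (1).

A root $E_i$ gives an involution $\sigma_i$ with quotient $E_i$, since a quotient of genus $3$ is impossible. The quotient of $C$ by $\sigma_1\sigma_2$ has genus $2$, so this element has order $2$ or $3$. In the second case it acts freely, and $3\mid N$. The first case occurs exactly when the roots are orthogonal. Then $C$ is a $(\ZZ/2)^2$-cover of the line with $3+3+1$ branch points, and (1) shows that $E_1\times E_2\to J$ is injective. Finally, an action of $(\ZZ/2)^3$ would make $2g-2=6$ divisible by $4$.
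\end{proof}

This disposes of the first two lines of Table~\ref{T:types}. If $B$ is the simple surface in $J$, then $K(B)$ is killed by $\pi+\bar\pi+m$, which has norm $-2$ on $B$. By Lemma~\ref{L:inv}(1) this endomorphism of $B$ is divisible by $2$, which is absurd.

We use Deligne's equivalence \cite{Deligne,Howe95}, which replaces an ordinary variety by the homology of its canonical lift. Let $E$ be an ordinary elliptic curve, let $R=\ZZ[\pi]$, and let $\OO$ be the maximal order containing $R$. A polarized variety isogenous to $E^n$ corresponds to an $R$-lattice $L$ in a positive definite Hermitian space. We scale the form $h$ so that the curve with lattice $\OO x$ has degree $h(x)=h(x,x)$.

Suppose that $R$ has conductor $2$ and that the polarization is principal. Let $L_0$ be the largest $\OO$-lattice in $L$. Its dual is $L_0^\#=\OO L$. Locally $L\cong\OO^{n-r}\oplus R^r$ for some $r$ (see \cite[\S5]{Howe12}), so
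\begin{equation}\label{E:L0}
L_0^\#/L_0\cong(\OO/2)^r,\qquad L/L_0\cong\FF_2^r .
\end{equation}
The integer $r$ is the rank of $\pi-1$ on the $2$-torsion. A vector $x\in L\setminus L_0$ with $h(x)=1$ gives a curve of degree $2$, with lattice $Rx$. Distinct classes in $L/L_0$ give distinct curves.

\section{Relations among theta constants}\label{S:theta}

The following relations are classical \cite{Igusa,Mumford}. They remain true in odd characteristic, because curves and tame double covers lift. Put
\[\DD(a,b,c)=a^2+b^2+c^2-2ab-2bc-2ca .\]

Let $\Omega$ be a $4\times4$ period matrix. For $\sigma,a,b\in\FF_2^3$ with $a\cdot b=0$, put
\[x_\sigma=\theta\left[\begin{smallmatrix}\sigma&0\\0&1\end{smallmatrix}\right](2\Omega),\qquad
y_{a,b}=\sum_\sigma(-1)^{b\cdot\sigma}x_\sigma x_{\sigma+a}.\]
Then $y_{a,b}=\pm\theta\left[\begin{smallmatrix}a&0\\b&0\end{smallmatrix}\right](\Omega)\,\theta\left[\begin{smallmatrix}a&0\\b&1\end{smallmatrix}\right](\Omega)$. For any $a\neq0$, Schottky's modular form of weight $8$ is
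\begin{equation}\label{E:F}
\mathcal F=\DD\Bigl(\prod_{a\cdot b=0}y_{0,b},\ \prod_{a\cdot b=1}y_{0,b},\ \prod_{a\cdot b=0}y_{a,b}\Bigr).
\end{equation}
It vanishes on Jacobians.

There is a second way to write it. Let $\Gamma$ be an isotropic group of four $2$-torsion points. Ten cosets of $\Gamma$ consist of even characteristics. Choosing one of them splits $\Gamma^\perp/\Gamma$ into two planes, and the other nine are indexed by pairs $(k,l)$ of nonzero vectors, one from each plane. Let $D_0$ and $D_{kl}$ be the products of the theta constants over these cosets. After multiplication by fixed roots of unity they satisfy Riemann's relations
\begin{equation}\label{E:Riemann}
\sum_kD_{kl}=\sum_lD_{kl}=D_0 ,
\end{equation}
and Schottky's form is a constant multiple of
\begin{equation}\label{E:Delta}
\Delta=\DD(D_{11}D_{12},\,D_{21}D_{22},\,D_{31}D_{32}).
\end{equation}

Finally, six ordered points on a line have Joubert coordinates $z_1,\dots,z_6$, which lie on the Segre cubic $\sum z_i=\sum z_i^3=0$. In Lemma~\ref{L:inv}(1), suppose that $B$ and $B^\perp$ are both Jacobians. The equality $B[2]=B^\perp[2]$ matches up their Weierstrass points. If $z$ belongs to the quotient of $C$ and $z'$ to the Prym variety, then
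\begin{equation}\label{E:Segre}
\sum z_i\,z_i'^2=0 .
\end{equation}
This is the ramified Schottky--Jung relation \cite{Mumford}, combined with the description of a Kummer surface as a tangent hyperplane section of the Igusa quartic, which is dual to the Segre cubic. See \cite{BK,vdG}.

\section{Hermitian forms over quartic CM fields}\label{S:quartic}

\begin{proposition}\label{P:quartic}
No curve over $\FF_{19}$ or $\FF_{29}$ has the type in the third line of Table~\ref{T:types}.
\end{proposition}

Let $F=\QQ(\sqrt5)$ and $K=F(\pi)$. The relative discriminant of $\ZZ[\pi,\bar\pi]=\OO_F[\pi]$ has prime norm $\ell$, equal to $61$ for $q=19$ and to $149$ for $q=29$. So this ring is $\OO_K$. The prime $2$ is inert in $K$.

Minkowski's bound shows that $K$ has class number $1$. Indeed, for $\ell=149$ the primes $3$ and $\sqrt5$ are inert. For $\ell=61$ the primes over $\sqrt5$ are generated by the roots of $X^2-X+(5-\sqrt5)/2$, for one choice of $\sqrt5$. Therefore $J\cong A^2$ for a unique principally polarized surface $A$, and $J$ corresponds to a totally positive unimodular $\OO_K$-lattice $L$ of rank $2$.

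\begin{lemma}
Every such $L$ contains two orthogonal vectors of norm $2$.
\end{lemma}

\begin{proof}
We first show, by the quaternionic method of Hayashida \cite{Hayashida}, that there are at most three lattices. Totally positive units of $F$ are squares, so there is an isometry $\wedge^2L\cong\OO_K$. The rule $h(x,jy)=x\wedge y$ defines an antilinear map $j$ with $j^2=-1$. So $L$ is a module of rank one over $\OO_K+\OO_Kj$, and this module determines $(L,h)$ up to isometry.

The order $\OO_K+\OO_Kj$ is totally definite, and its reduced discriminant is a prime of norm $\ell$. By parity its algebra is unramified at all finite places, so it is an Eichler order in the icosian ring. The icosian ring has class number $1$ and projective unit group $A_5$ \cite{Vigneras}. The modules thus correspond to the orbits of $A_5$ on $\mathbf P^1(\FF_\ell)$. There are three orbits: $62=12+20+30$ and $150=30+60+60$.

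Let $n(L)$ be the number of ordered pairs of orthogonal vectors of norm $2$. A lattice with such a pair is obtained from $\langle2,2\rangle$ by gluing along one of the five elements of norm $1$ in $\OO_K/2=\FF_{16}$. Hence $\sum_L n(L)/\#\Aut L=5$. Each pair gives a reflection, at most four pairs give the same one, and at most half of $\Aut L$ has determinant $-1$. So each term is at most $2$, and all three terms are nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:quartic}]
By the lemma, $J$ is obtained by gluing two copies of $A$ along an automorphism $\psi$ of $A[2]$ that commutes with Frobenius. For the quintics $f$ below, $y^2=f$ has $35$ and $49$ points, respectively. It has defect $1$, so its Jacobian is $A$. (These curves come from reducing CM curves of Bouyer and Streng \cite{BS}.)

Each $f$ is irreducible, with roots $r_i=r^{q^i}$ for $i\in\ZZ/5$. A $5$-cycle generates its own centralizer in $S_6$, so $\psi=\pi^k$. We have $k\ne0$, since otherwise $J$ is a product.

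The Joubert coordinates of $(\infty,r_0,\dots,r_4)$ are $z_\infty=\sum r_i(r_{i+1}-r_{i+2})$ and the five conjugates of
\[z=r_0(r_2+r_3-r_1-r_4)+(r_1-r_4)(r_2-r_3)+r_1r_4-r_2r_3 .\]
By \eqref{E:Segre}, one of the numbers $S_k=z_\infty^3+\Tr(z^{2+q^k})$ with $1\le k\le4$ is zero. But we find the following values.
\[\begin{array}{c|c|c}
q&19&29\\\hline
f&x^5+8x^3-8x^2+4&x^5-2x^3+11x^2+8x-9\\
r^q&2r^4-7r^3+7r^2-8r+1&-11r^4-2r^3+13r^2-11r-1\\
z_\infty&-3&2\\
z&4r^4-8r^3+4r^2-4r-5&4r^4-7r^3+8r^2-13r+1\\
S_1,\dots,S_4&9,\ -4,\ -8,\ 5&-8,\ 2,\ -8,\ 12
\end{array}\]
This is a contradiction.
\end{proof}

\section{Hermitian forms over $\ZZ[\sqrt{-3}]$ and $\ZZ[2i]$}\label{S:nonmax}

An elliptic curve of trace $-m$ has $R=\ZZ[\sqrt{-3}]$ when $q=19$ and $R=\ZZ[2i]$ when $q=29$. In this section $J$ contains an elliptic curve $E'$ of trace $d-m$, where $d=2$ or $3$. Its degree divides $d$, and so equals $d$. Let $P$ be its complement.

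In each case $K(P)=E'[d]$ has a Frobenius-stable subgroup $\langle\eta\rangle$ of order $d$. Then $A=P/\eta$ is a principally polarized threefold. We write $L$ for its lattice, and $\Lambda\subset L$ for that of $P$. Let $D_6\subset\ZZ[i]^3=\ZZ^6$ be the set of vectors whose six coordinates have even sum.

\begin{lemma}\label{L:rank3}
If $q=19$, then $L_0=\langle1\rangle^{3-r}\perp\langle2\rangle^r$. If $q=29$ and $A$ has no elliptic factor, then $L_0$ is $D_6$, or $D_6^\#$ with its form doubled, or $\langle2,2,2\rangle$.
\end{lemma}

\begin{proof}
By \eqref{E:L0}, either $L_0$, or $L_0^\#$ with its form doubled, is integral with discriminant group $0$ or $\OO/2$. Over $\ZZ[\om]$, the Hermite constants in dimensions $4$ and $6$ show that such a lattice is diagonal. Over $\ZZ[i]$ it is $\OO^3$ or a sublattice $\{x:\sum_{j\in T}x_j\equiv0\bmod 1+i\}$, and the discriminant group forces $\#T$ to be odd.
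\end{proof}

\begin{proposition}
No curve over $\FF_{19}$ or $\FF_{29}$ has type $[m,m,m,m-2]$.
\end{proposition}

\begin{proof}
Here $E'$ is a root and $3\nmid N$, so by Lemma~\ref{L:inv} there is at most one root in $P$, and it does not contain $\eta$. It follows that $A$ has no elliptic factor. Since $\Lambda$ is an $R$-submodule of index $2$ in $L$, it contains $2\OO L=2L_0^\#$. We find several roots in $P$ in each case of Lemma~\ref{L:rank3}.

If $L_0=\langle2,2,2\rangle$, then $\Lambda\supset L_0$. If $L_0=D_6$, then $\Lambda\cap D_6$ is cut out by a parity condition on at most two of the six coordinates. So it contains at least $24$ vectors of norm $2$.

If $L_0=D_6^\#$, then $L_0^\#=\frac12D_6$ and $\Lambda\supset D_6$. If $\Lambda\supset\ZZ^6$, we have three roots. Otherwise $\Lambda$ contains none of the basis vectors $e_a$ of $\ZZ^6$. Each of the three nonzero classes of $L/L_0$ contains two vectors $\frac12(e_a\pm e_b)$. These have norm $1$, and one of the two lies in $\Lambda$. Again we have three roots.
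\end{proof}

\begin{proposition}\label{P:49}
No curve over $\FF_{19}$ has type $[8,8,8,5]$.
\end{proposition}

Such a curve has $49$ points, so it is not hyperelliptic. It has at most one root. For a root has $28$ points, so two roots would give cubics $f_1,f_2$ in Lemma~\ref{L:inv}(3) that both have rational zeros. Then $\pi$ would be unipotent on $J[2]$, whereas $E'$ has $25$ points.

Let $e_1,e_2,e_3$ be an orthogonal basis of $L_0$, and write $\Lambda=\ker\phi$ with $\phi\colon L\to R/\sqrt{-3}=\FF_3$. The curve $E'$ has discriminant $-51$, so $\pi$ is not a scalar on $K(P)$. This says that $\sum\phi(e_j)^2/h(e_j)\ne0$.

If $h(e_j)=1$ then $\phi(e_j)\ne0$, and two such basis vectors would give three roots. So $r\ge2$. Each $e_j$ of norm $2$ with $\phi(e_j)=0$ gives a root. Hence either $r=2$ and no $\phi(e_j)$ vanishes, or $r=3$ and exactly one does, say $\phi(e_1)$.

Now $L/L_0$ is an $\FF_2$-form of the Hermitian space $L_0^\#/L_0=\FF_4^r$. A vector of weight $2$ in it gives a root of $P$ if $\phi$ is nonzero on both basis vectors in its support. If $r=2$, not all three nonzero vectors can have weight $2$, and so $L$ is diagonal. If $r=3$, the vectors of even weight form a plane, and none has support $\{2,3\}$. So all three have the same support, say $\{1,2\}$.

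Let $E$ and $F$ be the curves with lattices $\OO$ and $R$. We have shown that one of the following holds, with $\phi$ nonzero on each factor.
\begin{enumerate}
\item[(a)] $A=E\times F\times F$.
\item[(b)] $A=B\times F$, where $B$ is the indecomposable surface whose lattice is generated by $\OO e_1$, $\OO e_2$, and the vectors $(\om^ke_1+\om^{-k}e_2)/2$.
\end{enumerate}

Consider $E'$ together with the preimages in $P$ of the factors of $A$. Each of these varieties contains $\eta$, and its polarization has three sections. The kernel $G$ of the map from their product to $J$ is generated by the differences of the copies of $\eta$ and one further element $(\xi_j)_j$. Choose Heisenberg bases $x^{(j)}_0,x^{(j)}_1,x^{(j)}_2$ on which $\eta$ acts diagonally and $\xi_j$ cyclically. Then a symmetric theta divisor $\Theta$ of $J$ is defined by the $G$-invariant section
\begin{equation}\label{E:GHZ}
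\sum_{k\in\ZZ/3}\ \prod_j x_k^{(j)} .
\end{equation}

Each elliptic factor is a Hesse cubic $\sum x_k^3=3t\,x_0x_1x_2$, with origin $(0,1,-1)$ and tangent $tx_0+x_1+x_2=0$ there. The function $t^3$ is a coordinate on $X_0(3)$, and the Fricke involution inverts $t^3-1$. The curves $E$ and $F$, with their $\sqrt{-3}$-torsion, give its two fixed points. So $t=0$ for $E$ and $t^3=2$ for $F$. For $E'$ we have $t\ne0$, because $j(E')\neq0$.

\subsection{Proof of Proposition~\ref{P:49} in case (a)}
Number the factors so that $t_1=0$ and $t_2^3=t_3^3=2$. The divisor $\Theta$ has a singular point, unique up to sign. At this point, for each $j$, the coefficient vector of $x^{(j)}$ in \eqref{E:GHZ} is a multiple of the tangent line at $x^{(j)}$.

We claim that no coordinate vanishes there. Suppose that $x_0^{(j)}=0$. If the coefficient vector of $x^{(j)}$ were zero, the other three points would have zeros in three different positions. One of them would then have coefficient vector $(0,*,0)\neq0$, which is not a flex tangent. So the terms of \eqref{E:GHZ} with $k=1,2$ are nonzero, while the term with $k=0$ vanishes. The condition for $j=1$ now gives $x_0^{(1)}=0$, and then $x_0^{(i)}=0$ for some $i>1$. The condition for $i$ then gives $t_i=0$, which is false.

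Let $\mu_0,\mu_1,\mu_2$ be proportional to the terms of \eqref{E:GHZ}, so that $\sum\mu_k=0$. Put $X_j=\prod_kx_k^{(j)}$ and $c_j=t_jX_j$. After scaling, the tangency conditions read $(x_k^{(j)})^3=\mu_k+c_j$.

If two of the $\mu_k$ are equal, then after a translation by $G$ we have $x_1^{(j)}=x_2^{(j)}$ for all $j$. The singular point is then a $2$-torsion point, so it is unique and rational. Its component in $E'$ must be the origin, which has a zero coordinate. So the $\mu_k$ are distinct.

Multiplying the conditions over $j$, we see that the $\mu_k$ are the zeros of $\prod_{j>1}(\mu+c_j)-\kappa\mu^2$ for some $\kappa\ne0$. Hence $\sum c_j=\kappa$, and $X_j^3=\kappa c_j^2$ for $j>1$. It follows that $c_j=\kappa t_j^3$, and
\[t_2^3+t_3^3+t_4^3=1 .\]
So $t_4^3=-3$ and $(t_2t_3t_4)^3=4^3$ in $\FF_{19}$. In particular $t_2t_3t_4\in\FF_{19}$.

Write $\pi\xi_j=-(\xi_j+n_j\eta)$. Then $t_j^{19}=\om^{n_j}t_j$, with the same $\om$ for all $j$, so $n_2+n_3+n_4=0$. Since $G$ is Frobenius-stable, $\sum n_j=0$. Therefore $n_1=0$ and $\pi$ is a scalar on $E[3]$. This is impossible, since $\pi$ has discriminant $-12$.\qed

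\subsection{Proof of Proposition~\ref{P:49} in case (b)}
Let $E_1,E_2\subset B$ have lattices $\OO e_1,\OO e_2$. Four symmetric theta divisors of $B$ cut out divisors equivalent to $2\cdot0$ on both curves, and the automorphism $(\om,\om^2)$ of $B$ fixes one of them. This divisor is even and smooth, so it misses the origin. It therefore meets $E_2$ in the two nonzero $\sqrt{-3}$-torsion points.

The preimage of $E_2$ in $P$ is a Fermat cubic, and these two points pull back to the divisor of $x_1x_2$. So on $E_1^\perp\subset J$ the section \eqref{E:GHZ} becomes
\[x_1x_2z_0w_0+x_2x_0z_1w_1+x_0x_1z_2w_2,\]
where $z$ and $w$ lie on Hesse cubics with nonzero parameters $t$ and $t'$. In the local parameters $x_0,z_0,w_0$ at the origin, its leading term is the nondegenerate form $x_0(tz_0+t'w_0)-z_0w_0$.

Thus $C$ has a vanishing even theta constant, and the tangent cone of $\Theta$ at the origin is the quadric of rank $3$ containing the canonical curve. This quadric is invariant under the involution given by the root $E_1$, and it is nondegenerate on the tangent space of $E_1^\perp$. So it is a quadratic relation among the three anti-invariant differentials. But these differentials map $C$ onto a plane cubic model of $E_1$.\qed

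\section{Hermitian forms over $\ZZ[\sqrt{-8}]$}\label{S:89}

\begin{proposition}\label{P:89}
No curve over $\FF_{89}$ has type $[18,18,18,18]$.
\end{proposition}

Here $\OO=\ZZ[\delta]$ and $R=\ZZ[2\delta]$, with $\delta=\sqrt{-2}$. The curve $E$ with lattice $\OO$ has $j=8000=79$, and the two curves with endomorphism ring $R$ have $j=24$ and $34$.

For a principally polarized variety isogenous to $E^n$, the lattice $U=L_0+\delta L_0^\#$ is unimodular by \eqref{E:L0}, and $W=L_0/\delta U$ is a nondegenerate subspace of $U/\delta U$ of codimension $r$. We have $2U\subset\delta L\subset U$. So our variety is the quotient of the variety of $U$ by the group $M=\delta L/2U$. This group is maximal isotropic for the Weil pairing, which is the coefficient of $\delta$ in $h(x,y)$, modulo $2$. Also $M\cap(\delta U/2U)=\delta W$.

A vector of norm $1$ in $U$ gives a root. A vector $x$ of norm $2$ gives a root if $M$ contains a nonzero class from $\OO x$.

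By Schiemann's tables \cite{Schiemann}, the unimodular lattices of rank $2$ are $\OO^2$ and the even lattice $D$ of the curve $y^2=x^5-x$. There are five of rank $4$, namely $\OO^4$, $\OO^2\perp D$, $D\perp D$, and the two lattices
\begin{equation}\label{E:U}
U_0+\OO\,\delta^{-1}(1,1,1,1),\qquad U_0+\OO\,\delta^{-1}(1+\delta,1,1,1),
\end{equation}
where $U_0=\{x\in\OO^4:\sum x_j\equiv0\bmod\delta\}$. The first of these two is even and the second is odd.

\begin{lemma}\label{L:V4}
The Jacobian $J$ does not have two orthogonal roots.
\end{lemma}

\begin{proof}
Suppose that it does. We use Lemma~\ref{L:inv}(3), and apply the description above to the Jacobian of the curve $C_0\colon y^2=f_1f_2$. Its $2$-torsion is $E_1[2]\times E_2[2]$, so $r$ is the number of $E_i$ with endomorphism ring $R$.

If $r=0$, the branch points of $C_0$ are the vertices $0,\infty,\pm1,\pm34$ of an octahedron. Up to symmetry there are two ways to split them into triples. If $r=1$, then $W$ is a nondegenerate line, so $U=\OO^2$ and $L_0$ has a vector of norm $1$. This is impossible.

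If $r=2$, Frobenius permutes the branch points with cycle type $(2,2,1,1)$. Suppose that $U=D$. The $\delta$-torsion corresponds to the three axes of the octahedron, so $M$ corresponds to three disjoint edges. These are preserved by a rotation of order $3$. Then $C_0$ has a rational automorphism of order $3$, which the cycle type forbids.

So for $r=2$ we have $U=\OO^2$, and $C_0$ comes from gluing $E$ to itself by an automorphism of $E[2]$ that moves $E[\delta]$. Its branch points have $x^2$ proportional to $1$, $\lambda/\lambda'$, and $(1-\lambda)/(1-\lambda')$, where $\lambda=13$ and $\lambda'\in\{37,42,48,53\}$ are Legendre parameters of $E$. Using the cycle type, we can take $f_1=c_1(x-1)(x^2-\alpha)$ and $f_2=c_2(x+1)(x^2-\beta)$, with $(\alpha,\beta)$ as in the table below.

For each $i$ the table lists the $a\in\mathbf P^1(\FF_{89})$ for which $y^2=(x-a)f_i$ has the required $j$-invariant.
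\[\begin{array}{l|l|l}
&i=1&i=2\\\hline
0,1,\infty\mid -1,34,-34&13,37,42,48,53,77&56,62,63,65,68,72\\
1,34,\infty\mid 0,-1,-34&50,52,59,65,72,74&2,10,13,26,37,83\\
(\alpha,\beta)=(12,52)&2,11,33,69&8,44,49,62\\
(\alpha,\beta)=(30,58)&2,23,32,66&14,19,26,79\\
(\alpha,\beta)=(-13,-48)&46,48,55,59&3,29,55,76
\end{array}\]
The only coincidence is $a=55$ in the last line. Here $x\mapsto-1/x$ identifies $E_2$ with the twist of $E_1$ by $34\cdot48\,c_1c_2$. Both curves have $108$ points, so $c_1c_2$ is a nonsquare.

The curve $y^2=(X-1)(X+13)(X+48)$ has $j=79$. It has no point of order $4$, since $14$ and $35$ are nonsquares, so it has $108$ points. Then $C_0$ covers its quadratic twist, which has $72$ points. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:period}
The canonical lift of $J$ has a period matrix $\Omega=\frac14(\operatorname{diag}(\tau_j)+S)$, where $S$ is symmetric, $S_{14}=S_{24}=S_{34}=1$, $S_{12}\in\{0,2\}$, and the other entries on or above the diagonal are $0$. Each $\CC/(\ZZ+\ZZ\tau_j)$ has multiplication by $\OO$. Its $\delta$-torsion point is $\tau_j/2$ for $j\le3$ and $1/2$ for $j=4$.
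\end{lemma}

\begin{proof}
Lemma~\ref{L:V4} excludes $U=\OO^4$ and $U=\OO^2\perp D$. If $U=D\perp D$, then \eqref{E:Segre} applies to two copies of $y^2=x^5-x$. We may take $z'=(1,1,1,1,-2+i,-2-i)$, and $z$ is a permutation of $z'$. The relation becomes $(1-2i)z_5+(1+2i)z_6=0$. The left side has norm $4$, $34$, $50$, or $64$ unless $z=z'$, and in that case $J$ is a product. So $U$ is as in \eqref{E:U}.

Let $\eta\in U/2U$ be the common class of the vectors $2e_j$. We claim that $M$ meets $\delta\OO^4/2U$ trivially. Note that $\delta(1,1,1,1)$ is congruent to $0$ if $U$ is even and to $\eta$ if $U$ is odd. So there are three cases.

If $\eta\in M$, every $\delta e_j$ gives a root.

Suppose that $M$ contains $\delta(e_1+e_2)$ or $\delta(e_1+e_2)+\eta$. If $U$ is odd, then $e_1\pm e_2$ or $e_3\pm e_4$ give two roots. If $U$ is even, the nonzero nondegenerate space $W$ contains a class of norm $2$ modulo $4$. These classes are represented by $e_1+e_j$, $\delta e_1$, and $\delta^{-1}(\pm1,1,1,1)$, and each contains two orthogonal vectors of norm $2$.

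In the last case the intersection has order $2$ and is generated, say, by $\delta e_4$ or $\delta e_4+\eta$. So $\delta e_4$ gives a root. The group $M\cap(U_0/2U)$ has order at least $8$ and is isotropic. It therefore contains vectors $e_i+e_j+\delta t_{ij}$ for $1\le i<j\le3$, with $\sum t_{ij}\equiv0\bmod\delta$. By isotropy the three numbers $t_{ij}\cdot(e_i+e_j)\in\FF_2$ have sum $0$, so one of them vanishes. Then one of $e_i\pm e_j$ gives a second root. Each case contradicts Lemma~\ref{L:V4}, and the claim follows.

The vectors $\delta e_j$ thus give four orthogonal copies of $E$, of degree $4$. The kernel $G=\delta L/2\delta\OO^4$ of $E^4\to J$ is isomorphic to $(\ZZ/4)^4$, with $G[2]=2U/2\delta\OO^4$. We can choose symplectic bases $a_j,b_j$ of the four lattices so that $G[2]$ is generated by $(b_j+a_4)/2$ for $j\le3$ and $(b_4+a_1+a_2+a_3)/2$.

Then $G$ is generated by the points $(b_j+\sum_iS_{ij}a_i)/4$, for a symmetric $S$ with the stated parities. We absorb the diagonal of $S$ into the $\tau_j$, and change signs so that $S_{j4}=1$. Replacing $a_4$ by $a_4+2b_4$ adds $2$ to each of $S_{12},S_{13},S_{23}$. So we may assume that at most one of these is nonzero.
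\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:89}]
Let $(1:\alpha_j:\beta_j)$ be $(\theta_3:\theta_4:\theta_2)(\tau_j/2)$ for $j\le3$, and $(\theta_3:\theta_2:\theta_4)(2\tau_4)$ for $j=4$. Put $\lambda_j=\alpha_j^4=1-\beta_j^4$ and $A=\prod\alpha_j$. Since the singular modulus of $\sqrt{-2}$ is $\sqrt2-1$, each $\lambda_j$ is $3\pm2\sqrt2$.

The series $x_\sigma$ of Section~\ref{S:theta} factors once we fix the parity of the last summation index. Up to a common factor we find $x_{000}=1-A$, $x_{001}=\beta_3\beta_4$, and the following values.
\[\begin{array}{c|cccccc}
S_{12}&x_{100}&x_{101}&x_{010}&x_{011}&x_{110}&x_{111}\\\hline
0&\beta_1\beta_4&\beta_1\beta_3&\beta_2\beta_4&\beta_2\beta_3&\beta_1\beta_2&\prod\beta_j\\
2&\alpha_2\beta_1\beta_4&\alpha_2\beta_1\beta_3&\alpha_1\beta_2\beta_4&\alpha_1\beta_2\beta_3&i\alpha_3\alpha_4\beta_1\beta_2&0
\end{array}\]
With these values, \eqref{E:F} is a polynomial in the $\lambda_j$ and $A$. So $\mathcal F\in\ZZ[\zeta_8]$, and its norm must be divisible by $89$.

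There are four choices for the fourth root $A$ of $\prod\lambda_j$. The next table lists all odd primes that divide the norm of a nonzero value of $\mathcal F$. A star means that one choice of $A$ gives $\mathcal F=0$.
\[\begin{array}{c|l|l|l}
S_{12}&\lambda_1,\dots,\lambda_4&A\text{ real}&A\text{ imaginary}\\\hline
0&\text{all equal}&\text{none}\ *&17,\,73\\
0&\text{exactly three equal}&5,\,17,\,47&1009\\
0&\text{two of each value}&\text{none}&17,\,53\\
2&\text{all equal}&\text{none}&3,\,67\\
2&\text{exactly three equal}&3,\,769&5,\,17\\
2&\lambda_1=\lambda_2\ne\lambda_3=\lambda_4&\text{none}\ *&5,\,17\\
2&\lambda_1\ne\lambda_2,\ \lambda_3\ne\lambda_4&\text{none}&3,\,17
\end{array}\]
The prime $89$ does not occur. The starred cases are $A=\lambda_1$ and $A=1$, respectively. In both, a suitable choice of fourth roots gives $x_{\sigma+(1,1,1)}=x_\sigma$ for all $\sigma$, and then $16$ of the $y_{a,b}$ vanish. Other choices only permute the $y_{a,b}$ up to roots of unity. But a genus-$4$ Jacobian has at most $10$ vanishing even theta constants.
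\end{proof}

\section{Hermitian forms over the order of discriminant $-19$}\label{S:61}

\begin{proposition}\label{P:61}
No curve over $\FF_{61}$ has type $[15,15,15,12]$.
\end{proposition}

The curve $E$ of trace $-15$ has $j=8$ and $R=\OO=\ZZ[\varpi]$, where $\varpi=(1+\sqrt{-19})/2$. The curve $E'\subset J$ of trace $-12$ has degree $3$. It has multiplication by $\ZZ[5i]$, so
\begin{equation}\label{E:j}
j(E')\in\{20,27,38\}.
\end{equation}
The complement of $E'$ corresponds to an $\OO$-lattice $\Lambda$ of rank $3$ and determinant $3$. We write $[a,b,c]$ for the binary lattice with diagonal entries $a,c$ and off-diagonal entry $b$.

\begin{lemma}\label{L:mass}
Either \textup{(a)} $\Lambda$ has a vector of norm $2$ with complement $[5,\sqrt{-19},5]$, or \textup{(b)} $\Lambda$ has the primitive sublattice $[3,\varpi,3]$.
\end{lemma}

\begin{proof}
The lattices in question form one genus. By the mass formula \cite{GHY}, its mass is
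\[\tfrac18\,|L(0,\chi_{-19})\zeta(-1)L(-2,\chi_{-19})|\cdot\tfrac{3^3+1}{3+1}=\tfrac18\cdot\tfrac{22}{12}\cdot7=\tfrac{77}{48}.\]
The following ten classes account for this mass. They are told apart, and their groups are found, from their short vectors.
\begin{itemize}
\item The sums of $\langle1\rangle$ with $[1,0,3]$, $[2,1,2]$, $[2,\varpi,4]$, and $[2,\bar\varpi,4]$, and the sum of $\langle3\rangle$ with $[2,\varpi,3]$. The groups have orders $16,24,8,8,8$.
\item The gluing of $\langle6\rangle$ to $[3,1+\varpi,3]$ along $\OO/2$, with group of order $4$.
\item The three gluings of $\langle2\rangle$ to $[5,\sqrt{-19},5]$ along $\OO/2$, with groups of order $8$.
\item The lattice with $h(e_j)=3$, $h(e_1,e_2)=h(e_2,e_3)=\varpi$, and $h(e_1,e_3)=-1$. Its minimal vectors are the $\pm e_j$, and its group is $\pm1$.
\end{itemize}
The first five make $J$ decomposable. The sixth has a primitive binary sublattice of determinant $2$, contrary to Lemma~\ref{L:inv}(1).
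\end{proof}

We will use the following facts about a Hesse cubic with parameter $t$. Its points of order $2$ are $(z_l,1,1)$, where $z_l^3-3tz_l+2=0$. The values there of the three normalized theta functions are $w_l(z_l,1,1)$, where
\begin{equation}\label{E:eta}
w_l^4(z_l^3-1)=(\text{a root of unity})\cdot\eta(\tau)^4 .
\end{equation}
Here $\eta(\tau)$ is Dedekind's function, and the value at the origin is $\eta(\tau)(0,1,-1)$. The identity follows by comparing the two sides at the cusps.

\subsection{Proof of Proposition~\ref{P:61} in case (a)}
Let $B$ be the surface with lattice $[5,\sqrt{-19},5]$, and let $E_1\cong E$ be the root. Then $J$ is the gluing of $B$, whose polarization has type $(1,6)$, to $E_1\times E'$. The surface $B$ has an automorphism $g$ with eigenvalues $i$ and $-i$. It acts trivially on $\Gamma=K(B)[2]\cong\FF_4$, and hence on $B[2]/\Gamma$. We let $(B,g)$, $E_1$, and $E'$ vary over $\CC$, and compute \eqref{E:Delta} for this $\Gamma$.

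The sections on $B$ form a space $\CC^2\otimes\CC^3$. The theta function of $J$ pairs this space with the sections on $E_1$ and $E'$. Of the four $\Gamma$-orbits in $B[2]$, one is odd and three, indexed by $k\in\ZZ/3$, are even.

For a point in each orbit, compose $g$ with the translation in $\Gamma$ that makes it fix this point. The result acts on sections as $h\otimes\Phi$, where $\Phi$ is the Fourier transform on $\CC^3$, and $h$ runs through the four projective Heisenberg operators on $\CC^2$ as the orbit varies. In our special fiber Frobenius permutes the even orbits cyclically, so these have the three nontrivial operators $h_k$.

Evaluation at the $k$th even point is an eigenvector of $h_k\otimes\Phi$. So, in eigenbases, the corresponding theta constants of $J$ are $\Theta_+v_+\pm\Theta_-v_-$ and $\Theta_+v_-\pm\Theta_-v_+$. Here $\Theta_\pm$ are second-order theta constants of $E_1$, and $v_\pm=\mu_{k,\pm}\,w_l(z_l-1\mp\sqrt3)$, with $\mu_{k,\pm}$ depending only on $B$.

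Let $P_k=p_1\om^k+p_2\om^{-k}$ be the fourth powers of the theta constants of $E_1$, with signs that make their sum $0$. Put
\[M_l=\frac{z_l^2+z_l+1}{z_l-1},\qquad M_\pm=3\pm2\sqrt3,\qquad n=\frac{3(t^2+t+1)}{t-1}.\]
The $M_l$ are the zeros of $M^3-3M^2-nM-n$, so $\sum M_l=3$ and $\sum M_l^{-1}=-1$. Also $\gamma=n-27/n-6$ is a cube root of $j(E')$.

Multiplying the four theta constants and using \eqref{E:eta}, we get, up to a common factor,
\begin{align*}
M_lD_{kl}={}&\bigl(A_k(M_l-M_+)^2+B_k(M_l-M_-)^2\bigr)P_k\\
&+2C_k(M_l^2-6M_l-3)(P_{k+1}-P_{k+2}),
\end{align*}
where $A_k,B_k,C_k$ depend only on $B$ and $C_k^2=A_kB_k$. Similarly $D_0=-12(p_1q_2+p_2q_1)$, where $q_1,q_2$ depend only on $B$. (The roots of unity in \eqref{E:Riemann} cannot depend on $l$, because $D_0$ is independent of $E'$. We have absorbed them in $A_k,B_k,C_k$.)

Summing over $l$ in \eqref{E:Riemann} shows that the two numbers $A_kM_++B_kM_-\pm2\sqrt{-3}\,C_k$ are $q_2\om^{-k}$ and $q_1\om^k$. Therefore $(A_kM_+-B_kM_-)^2=q_1q_2$. Summing over $k$ shows that this square root is independent of $k$. So, for some $s$ with $3s^2=4q_1q_2$,
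\begin{align*}
-D_{kl}={}&4(p_1q_2+p_2q_1)+s(M_l+3/M_l)P_k\\
&+(M_l-2-3/M_l)(p_2q_2\om^k+p_1q_1\om^{-k}).
\end{align*}
Put $\kappa=s(n+27/n)$. Substitution in \eqref{E:Delta} gives
\begin{gather}
\Delta=-48s^2(p_1^3+p_2^3)(p_1L_1+p_2L_2),\label{E:QM}\\
L_1=\gamma q_1^2+\kappa q_2+12q_2^3/q_1,\qquad L_2=\gamma q_2^2+\kappa q_1+12q_1^3/q_2.\notag
\end{gather}

\begin{lemma}
At our surface $B$, the function $u=(q_1^3+q_2^3)^2/(4q_1^3q_2^3)$ has the value $3211/1024$.
\end{lemma}

\begin{proof}
The Hermitian $\ZZ[g]$-lattice $H_1(B)$ has signature $(1,1)$ and is anisotropic exactly at $2$ and $3$. At these primes it is stable under the whole local unitary group. So our family lies over the quotient $X$ of the Shimura curve of discriminant $6$ by $w_2$, which has elliptic points of orders $3,4,4$.

Elkies's coordinate $t_6$ \cite{Elkies} takes the values $0,1,\infty$ at the points of discriminants $-24,-4,-3$. It has degree $2$ on $X$. It equals $1$ at the two points of order $4$, and its critical values are $0$ and $\infty$. Its value at the point of discriminant $-19$ is $3211/1024$ \cite[\S3.6]{Elkies}. So it suffices to show that $u=t_6$.

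The forms $q_1,q_2$ have weight $4$, and the monodromy acts on $q_1/q_2$ through $\Aut\Gamma=S_3$. So $u$ is a function on $X$, of degree at most $\frac{24}{2}(1-\frac13-\frac14-\frac14)=2$.

The elliptic element of order $3$ acts nontrivially on $\Gamma$, so both elements of order $4$ act as transpositions. Such an element commutes with $g$. If it fixes $k$, it preserves $B_k/A_k$ and negates $C_k/A_k$. At its fixed point $C_k/A_k$ is therefore $0$ or $\infty$, and $u=1$.

Away from the elliptic points, the order of a pole of $u$ is divisible by $3$ and the order of a zero is even. So the only pole is at the point of order $3$, and $u-1=c(t_6-1)$. Since $0$ is a critical value of $u$, we have $c=1$.
\end{proof}

Now we reduce modulo a prime over $61$. Scale so that $q_1q_2=1$, and put $Y=q_1^3$. (The factor removed does not vanish modulo $61$, since the nonhyperelliptic curve $C$ has at most one vanishing even theta constant.) The lemma gives $Y=\pm5^{\pm1}$, and by symmetry we may take $Y=5$.

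We have $j(E_1)=6912\rho/(1+\rho)^2=8$ with $\rho=(p_1/p_2)^3$, so $\rho$ is $29$ or $40$. By \eqref{E:j} we have $\gamma\in\FF_{61}$, and
\begin{equation}\label{E:kappa}
3\kappa^2=4(\gamma^2+12\gamma+144).
\end{equation}
If $L_1=L_2=0$, then $\gamma=12$ and $5\kappa=-7$, which violates \eqref{E:kappa}. So the vanishing of \eqref{E:QM} says that
\[v=\frac{12Y^2+\kappa Y+\gamma}{\gamma Y^2+\kappa Y+12}\in\FF_{61^2}\]
satisfies $v^3=-\rho/Y^2\in\{33,35\}$. Since $35$ is not a cube, $v$ is $6$, $17$, or $38$. Eliminating $\kappa$ with \eqref{E:kappa}, we find that $\gamma$ is a zero of
\[\gamma^2+10\gamma+8,\qquad\gamma^2+25\gamma-2,\qquad\text{or}\qquad\gamma^2-16\gamma+12 .\]
The first two are irreducible. The zeros of the third have $\gamma^3=52$, contrary to \eqref{E:j}.\qed

\subsection{Proof of Proposition~\ref{P:61} in case (b)}
Let $S$ be the surface with lattice $[3,\varpi,3]$, let $S'=S^\perp$, and let $\Gamma=K(S)[2]$. Both surfaces have type $(1,4)$, so $A=S/\Gamma$ and $A'=S'/\Gamma$ are principally polarized. The group $V=K(S)/\Gamma$ is a nondegenerate plane in both $A[2]$ and $A'[2]$.

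The lattice of $A$ is $[2,\varpi,3]$. By \cite[\S4.1]{Howe12}, $A$ is the Jacobian of
\[y^2=x^6+10x^4-11x^2-1=-c(x)c(-x),\qquad c(x)=x^3+26x^2+38x+1 .\]
We may assume that $V$ corresponds to the zeros $a_j$ of $c$. The surface $A'$ is a gluing of $E$ and $E'$ along their $3$-torsion, and there $V=E[2]$.

Let $m_0$ be the even characteristic of $A$ whose three other $V$-translates are odd. Let $\theta_0$ be its theta constant, and index the other nine $\theta_{kj}$ by nonzero $k\in V^\perp$ and $j\in V$. By Thomae's formula, the quotients $\theta_{kj}^2/\theta_0^2$, multiplied by suitable roots of unity, form an orthogonal matrix $M$. Define $m_0'$ and $M'$ in the same way for $A'$.

The theta function of $J$ is the sum over $j\in V$ of the products $\theta[m_0+j]\,\theta'[m_0'+j]$, with roots of unity as coefficients. Translation by $\Gamma$ changes the signs of the terms. Therefore
\begin{equation}\label{E:MM}
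D_{kl}/D_0=\DD(M_{k1}M'_{l1},\,M_{k2}M'_{l2},\,M_{k3}M'_{l3}).
\end{equation}
The roots of unity are determined by \eqref{E:Riemann}, applied to generic $A$ and $A'$, except for the signs of the columns of $M'$. The ratios of the three arguments in \eqref{E:MM} are squares of ratios of terms of the theta function, so they are Galois-equivariant. Frobenius has order $3$ on $V$, so exactly one choice of column signs, up to an overall sign, has this property.

Let $w^3=2$. Then $a_1=-29+19w+2w^2$. Thomae's formula gives $M=I-2nn^{T}$, where $1-2n_j^2=\prod_{i\ne j}(a_j+a_i)/(a_j-a_i)$. The equivariant choice of signs is given by
\[n_1^2=-20+24w-21w^2,\qquad n_2n_3=-10+25w-4w^2,\]
and their conjugates.

We turn to $M'$. Up to twist, $E$ is $y^2=f(x)=x^3-24x-10$, and the zeros $X_j$ of $f$ are the conjugates of $4w+w^2$. The $3$-division polynomial and its Hessian are proportional to
\[\psi=x^4+13x^2+21x+52,\qquad H=x^4+33x^3+48x^2+20x+34 .\]
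In Hesse coordinates these quartics are $z^4+8z$ and $z^3-1$, and the cubics $z^3-3tz+2$ are the polars of the first.

The nine theta constants of $A'$ are $w_jw_l'(z_jz_l'+2)$. The map $z\mapsto-2/z$ interchanges the two quartics, and replacing $t$ by $-2/t$ replaces $j$ by $1728^2/j$. Also $H(X_j)$ is proportional to $f'(X_j)^3$. With \eqref{E:eta} we conclude that there is a point $b\in\mathbf P^1(\FF_{61})$ such that
\[M'_{lj}=c_l\,\frac{(X_j-x_l)^2}{f'(X_j)^{3/2}},\qquad j(E')=\frac{1728^2}{8}\,\frac{\psi(b)^3}{H(b)^3}.\]
Here the $x_l$ are the zeros of the polar $(b-x)H'(x)+4H(x)$, and $c_l$ makes each row a unit vector. For $X_1=4w+w^2$, the equivariant choice of signs is $(f'(X_2)f'(X_3))^{-1/2}=7+25w+13w^2$. By \eqref{E:j},
\[b\in\{0,1,12,-10,-22,-23,-25,-26,-28,-30\}.\]

There are three Galois-equivariant ways to match the $a_j$ with the $X_j$. For these, \eqref{E:MM} and \eqref{E:Delta} give the following values of $-27H(b)\Delta/D_0^4$:
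\begin{gather*}
-8b^4+15b^3+11b^2+35b+4,\\
15b^4+6b^3-15b^2-10b-15,\\
-8b^4+3b^3-9b^2-6b+25 .
\end{gather*}
None of them vanishes at any of the ten values of $b$.\qed

\section{Real multiplication in characteristic $2$}\label{S:32}

\begin{proposition}\label{P:32}
No curve over $\FF_{32}$ has type $[11,11,(17\pm\sqrt5)/2]$.
\end{proposition}

Let $S\subset J$ be the surface isogenous to $E^2$, where $E$ has trace $-11$ and multiplication by $\OO=\ZZ[(1+\sqrt{-7})/2]$. Its complement $B$ has real multiplication by $\ZZ[\varphi]$. The element $\pi+\bar\pi+11$ generates the ideal $(\sqrt5)$ of this ring, and $5$ is inert in $\OO$. So $K(S)=B[\sqrt5]\cong\FF_{25}$.

By reduction theory, the indecomposable binary $\OO$-lattices of determinant $5$ are $[2,1,3]$ and $[3,(3+\sqrt{-7})/2,3]$. The first would make $C$ a double cover of $E$. Howe and Lauter \cite{HL} enumerated these covers, and none has $72$ points. So $S$ has the second lattice.

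This lattice has an automorphism $g$ with $g^2+g+1=0$, given by $e_1\mapsto-e_2$ and $e_2\mapsto e_1-e_2$. Both $S$ and $g$ are defined over $\FF_2$, and the Frobenius of $\FF_2$ permutes the six lines of $K(S)$ cyclically.

\subsection{Theta constants modulo $2$}
For an ordinary principally polarized variety in characteristic $2$, take any lift, and any period matrix $\Omega$ for which the connected $2$-torsion is real. Let $\Theta_\sigma=\theta\left[\begin{smallmatrix}\sigma\\0\end{smallmatrix}\right](2\Omega)$. For $\sigma\ne0$ the quotient $\Theta_\sigma/(2\Theta_0)$ is integral. Its reduction $\lambda_\sigma$ depends only on the variety and the \'etale $2$-torsion point $\sigma$ (compare \cite{LP}). Integrality and congruences for such quotients can be checked on $q$-expansions, because the Siegel and Hilbert Igusa towers are irreducible \cite{FC,Ribet}.

For a surface of type $(1,5)$ with a theta structure, the corresponding series are $\Theta_{\rho,j}=\sum q^{n^2}$. Here $q^{n^2}=\exp(\pi i\,n^TZn/2)$, and the sum runs over the $n\in\ZZ^2$ with $n\equiv\rho\bmod2$ and $\ell(n)=j$, for a fixed surjection $\ell\colon\ZZ^2\to\ZZ/5$. For $B$ we may take $\ZZ^2=\ZZ[\varphi]$, with $n^2$ the square in this ring and $\ell$ reduction modulo $\sqrt5$.

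Let $x_\rho$, $y_\rho$, and (for $\rho\ne0$) $m_\rho$ be the reductions of $\Theta_{\rho,1}$, $\Theta_{\rho,2}$, and $\Theta_{\rho,0}/2$, each divided by $\Theta_{0,0}$. Put $X=\sum x_\rho$ and $Y=\sum y_\rho$, summing over all four $\rho$. We write $x,x',x''$ for the values at the three nonzero $\rho$, in any order. The parallelogram law gives
\begin{equation}\label{E:dup}
\begin{gathered}
x_0=Y^4,\qquad \textstyle\sum_\rho x_\rho y_\rho=X^2Y^2,\qquad my=(x_0x+x'x'')^2,\\
xy=(x_0y+xy_0+x'y''+x''y')^2 .
\end{gathered}
\end{equation}
For $B$ we also have
\begin{equation}\label{E:ico}
xx'x''=y_0^2+x_0^3,\qquad xx'y''+xy'x''+yx'x''=x_0+x_0^2y_0 .
\end{equation}
To see this, take the lattice of $v\in\ZZ[\varphi]^3$ congruent modulo $2$ to a multiple of $(1,\varphi,\varphi^{-1})$, and sum $q^{v\cdot v}$ over a class modulo $\sqrt5$. The icosahedral group preserves this lattice. It carries the class $(1,1,1)$ to $(2,2,0)$, and $(1,1,2)$ to $(1,0,0)$. All of these identities also hold with the letters $x,X$ and $y,Y$ exchanged.

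Since $\Theta_{(\sigma,\rho)}(J)=\sum_j\Theta_{\sigma,j}(S)\Theta_{\rho,j}(B)$, we have, for fixed $\sigma\ne0$ and all $\rho\ne0$,
\begin{align*}
a&:=\lambda_{(\sigma,0)}=m_\sigma(S)+px_0+ry_0,\\
b_\rho&:=\lambda_{(0,\rho)}=m_\rho+p_0x_\rho+r_0y_\rho,\\
c_\rho&:=\lambda_{(\sigma,\rho)}=px_\rho+ry_\rho .
\end{align*}
Here $(p,r)=(x_\sigma,y_\sigma)(S)$ and $(p_0,r_0)=(x_0,y_0)(S)$, and the remaining symbols refer to $B$.

In \eqref{E:F}, set the first variable equal to $1$ and write the other seven as twice new variables. The polynomial becomes divisible by $2^{16}$. Modulo $2$, the quotient is the product of the seven variables plus the sum of the squares of their products over the seven affine planes that miss $0$. In a suitable basis the new variables reduce to $a,b_\rho,c_\rho$. Since $C$ lifts to characteristic $0$, the function
\begin{equation}\label{E:Phi}
\Phi=a\,bb'b''cc'c''+\Bigl(a\,cc'c''+\sum bb'(cc'+ac'')\Bigr)^2
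\end{equation}
vanishes at $B$. The sum has three terms.

\subsection{The Schottky form on the Hilbert modular surface}
We now fix $S$, and let $B$ and the gluing vary. Changes of theta structure act, through the Weil representation, as a group $A_5$ of affine maps of the $(x_0,y_0)$-plane. The orbit of the origin consists of six \emph{cusps}, namely $(0,0)$ and the points $(\xi,\xi^{-1})$ with $\xi^5=1$. They correspond to the lines of $K(S)$.

The other ten points with $y_0=x_0^4$ and $x_0=y_0^4$ are the fixed points of the elements of order $3$. Choose the theta structure so that $p_0=r_0=\om^2$. Then $g$ fixes the point $(\om^2,\om^2)$ of our plane, since the dual Weil representation is obtained by exchanging $x$ and $y$. Take $\xi$ with $\xi+\xi^{-1}=\om$, and put
\[\alpha=\xi x_0+\xi^{-1}y_0,\qquad\beta=\xi^{-1}x_0+\xi y_0 .\]
Then $1+\alpha$ and $1+\beta$ are eigenfunctions of $g$.

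The model of $S$ over $\FF_2$ gives our plane an $\FF_2$-structure that commutes with $g$. So Frobenius acts as $(u,\bar u)\mapsto(\bar u^2,u^2)$, for suitable multiples $u,\bar u$ of these eigenfunctions. It permutes the cusps cyclically. After possibly inverting $\xi$, this forces
\[u=\zeta(1+\alpha),\qquad\bar u=\zeta^2(1+\beta),\qquad\zeta^3=\om .\]

The three functions $\lambda_{(\sigma,0)}$ are affine, are defined over $\FF_2$, and are permuted by $g$. They are not constant, since otherwise the second identity of \eqref{E:dup} for $S$ would give $p_0r_0\in\FF_2$. So we may take $a=\mu+u+\bar u$ with $\mu\in\FF_2$. The third identity of \eqref{E:dup} for $S$ then gives $\mu=1$. Thus
\[p=\zeta\xi+\zeta^2\xi^{-1},\qquad r=\zeta\xi^{-1}+\zeta^2\xi,\qquad m_\sigma(S)=1+\zeta+\zeta^2 .\]

\begin{lemma}\label{L:Phi}
Put $n=u\bar u$, $s=\om^2u^3+\om\bar u^3$, and $e=u^3+\bar u^3$. Then
\[\Phi=(n+1)^2(s+1)+ne^2 .\]
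\end{lemma}

\begin{proof}
We first bound the degree of $\Phi$. By \eqref{E:dup}, the sum of the six products $xy'$ is
\[\kappa=XY+X^2Y^2+X^5+Y^5,\]
and $xy=(\kappa+Xy+Yx)^2$. Multiply the last equation by $x$ and by $y$, and sum over $\rho\ne0$. With \eqref{E:ico} this gives two independent linear equations for $\sum xx'$ and $\sum yy'$. Their solution is $\sum xx'=Y^3+X^3Y+XY^4+Y^8$, and symmetrically. So $\tilde x=x+x_0$ satisfies
\begin{gather*}
\tilde x^3+X\tilde x^2+(Y^3+X^3Y+XY^4)\tilde x+X^8+X^3Y^5+Y^7=0,\\
my=(\tilde x^2+X\tilde x+Y^3+X^3Y)^2 .
\end{gather*}
Thus $x$ and $y$ are integral over $\overline\FF_2[X,Y]$. So is $m$, because $xx'x''$ and $yy'y''$ are coprime. Hence $\Phi$ is a polynomial in $X$ and $Y$.

Along the line at infinity, $\tilde x$ has a pole of order at most $8/3$, and $m$ has one of order at most $20/3$. Put $\tilde c=c+a$. Then $cc'+ac''=\tilde c\tilde c'+a\sum\tilde c$ has order at most $16/3$, and so $\deg\Phi\le37$.

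The exponents in the $q$-expansion of Schottky's form lie in $4\ZZ[\varphi]$. Also $dX\wedge dY\ne0$, because $X$ and $Y$ begin with $q^1$ and $q^{\varphi^2}$. So $\Phi$ is a polynomial in $x_0=Y^4$ and $y_0=X^4$, of degree at most $9$.

Next we expand $\Phi$ at the origin. The first terms of the $q$-expansions give, modulo terms of degree $3$ in $x_0,y_0$,
\[\prod_{\rho\ne0}(Tm_\rho+Ux_\rho+Vy_\rho)\equiv x_0U^2V+y_0UV^2+y_0^2(U^3+TV^2)+x_0^2(V^3+TU^2).\]
Modulo terms of degree $4$ they give
\begin{align*}
\Bigl(\sum bb'cc'\Bigr)^2\equiv{}&\om^2(p^2r^2x_0y_0+p^4x_0^3+r^4y_0^3)\\
&+\om(\zeta^2+\zeta^4)x_0y_0(r^2x_0+p^2y_0).
\end{align*}
Substituting in \eqref{E:Phi}, we find that $\Phi\equiv\om\beta(\alpha+\beta)(1+\alpha+\beta)$ modulo terms of degree $4$.

The polynomial in the lemma has the same expansion, and both are defined over $\FF_2$. So their difference has degree at most $9$ and multiplicity at least $4$ at all six cusps. By B\'ezout's theorem it is divisible by each of the six conics through five cusps. It is therefore zero.
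\end{proof}

\begin{lemma}\label{L:tests}
At our surface $B$ we have $\Tr_{\FF_{32}/\FF_2}(n^2+n+1+ns)=0$. Moreover, the binary cubic
\[(u^3+\om)U^3+(un+u+\om\bar u^2)U^2V+(\bar un+\bar u+\om^2u^2)UV^2+(\bar u^3+\om^2)V^3\]
has no simple zero $(U:V)$ with $U\in\FF_{2^{10}}$ and $V=U^{32}$.
\end{lemma}

\begin{proof}
The unit eigenvalues of Frobenius on $B$ are congruent modulo $32$ to the zeros of $T^2+17T+71$. So Frobenius permutes the three nonzero $\rho$ cyclically. By \eqref{E:ico}, the cubic is the product of the linear forms given by the three vectors $(x_\rho,y_\rho)$, written in the coordinates $u,\bar u$. This gives the second statement.

For the first, let $\lambda_\rho$ refer to the principal polarization of $B$. Then $\sum\lambda_\rho$ is the sum of $q^{(1+\varphi^2)z^2}$ over the odd $z\in\ZZ[\varphi]$, up to sign. We claim that this is $\kappa$.

Indeed, $\kappa$ is the sum of $q^{(1+\varphi^2)z\bar z}$ over the $z\in\ZZ[\varphi,i]$, up to powers of $i$, for which the two coordinates of $(1+i\varphi)z$ are distinct and nonzero modulo $2$. The terms for $z$ and $\bar z$ cancel unless $z$ can be taken real. This proves the claim, and direct substitution gives $\kappa^4=n^2+n+1+ns$.

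By Mestre's formula (see \cite{LL}), the product of the unit eigenvalues is, up to sign and inversion, the norm to $\ZZ_2$ of $\theta(\Omega)^2/\theta(2\Omega)^2=\sum_\rho\Theta_\rho^2/\Theta_0^2$, evaluated at the canonical lift. Modulo $8$ this norm is $1+4\Tr\kappa$. Since $71\equiv-1\bmod8$, the trace is $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:32}]
Our $B$ gives a zero of $\Phi$ with $u\in\FF_{2^{10}}$ and $\bar u=u^{32}$. So $n,s,e\in\FF_{32}$, and $n^3=s^2+se+e^2$. By Lemma~\ref{L:Phi} we have $n\ne0$. If $n=1$, then $e=0$ and $u^3=1$. The cubic of Lemma~\ref{L:tests} then has one double zero and one simple zero, which is impossible.

So we may write $e=(n+1)w$ and $s=1+nw^2$. Then
\[n^3+(w^4+w^3+w^2)n^2+(w^3+w)n+w^2+w+1=0 .\]
Let $\epsilon\in\FF_{32}$ satisfy $\epsilon^5=\epsilon^2+1$. Up to conjugacy, the solutions with $n\neq1$ are as follows.
\[\begin{array}{c|c|c|c|c|c}
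\log_\epsilon w&1&3&7&11&15\\\hline
\log_\epsilon n&4,\,11,\,27&6,\,14,\,29&11&5&16,\,19
\end{array}\]
The polynomial $Z^3+Z+e^2/n^3$ must split over $\FF_{32}$, since its zeros are $\om^ku/\bar u+\om^{-k}\bar u/u$. It splits exactly when $\log_\epsilon(e^2/n^3)\in\{5,9,10,18,20\}$. This leaves only $(w,n)=(\epsilon,\epsilon^4)$ and $(\epsilon^3,\epsilon^{29})$.

In the first case put $U=\bar u(Z+\om)$ and $V=u(Z+\om^2)$. The cubic of Lemma~\ref{L:tests} becomes $\epsilon^6Z^3+\epsilon^{24}Z^2+\epsilon^{22}Z+\epsilon^{28}$, which has the simple zero $Z=\epsilon^4$. In the second case $n^2+n+1+ns=\epsilon^{12}$, which has trace $1$. Both contradict Lemma~\ref{L:tests}.
\end{proof}

Every line of Table~\ref{T:types} has now been eliminated, and Theorem~\ref{T:main} follows.

\end{document}
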